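\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Hy}{{\mathbb H}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\kk}{{\mathbf k}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Boggio's theorem in hyperbolic space]{Boggio's positivity theorem for polyharmonic operators in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boggio proved in 1905 that every power of the Laplacian has a positive Dirichlet Green function on a Euclidean ball. We prove the same for the geodesic balls of hyperbolic space, for every order, dimension and radius, and more generally for all products of nonnegative shifted Laplacians. The result also holds on caps of the two-sphere up to the hemisphere. Unlike in the flat case, the clamped plate on a hyperbolic half-space does not preserve positivity. The main step is to show that the Fourier coefficients of the Green function are completely monotone in the squared frequency.
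\end{abstract}

\maketitle

\section{Introduction}

For a coercive second order Dirichlet problem, a nonnegative source gives a nonnegative solution on any domain of any Riemannian manifold. In higher order there is no such principle, and the few positive results are tied to special geometries, see \cite{GGS}. The model problem is
\begin{equation}\label{model}
\begin{cases}
(-\Delta)^m u=g &\text{in }\Omega\\
u=\partial_{\mathbf n}u=\dots=\partial_{\mathbf n}^{m-1}u=0 &\text{on }\partial\Omega,
\end{cases}
\end{equation}
which for $m=2$ describes a clamped plate. It is called \emph{positivity preserving} if $g\geq0$ implies $u\geq0$. Boggio \cite{Bo} computed the Green function of \eqref{model} on the balls of $\R^n$ and found it positive for all $m$ and $n$. The property survives small perturbations of the operator \cite{GS} and, for $m=2$, of the ball \cite{GR}. On the other hand, it fails for the clamped plate on a strip \cite{Du} and on eccentric ellipses \cite{Ga}.

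The most basic question about \eqref{model} on a curved space is whether Boggio's theorem holds for the Laplace--Beltrami operator on the geodesic balls of the hyperbolic space $\Hy^n$. The spectrum of clamped plates on balls of space forms has been studied in \cite{Kr1,Kr2,Har}. As for the sign of the Green function, we know of three partial answers when $m\geq2$.
\begin{itemize}
\item Sufficiently small balls are covered, after a conformal change, by the perturbation theorem of Grunau and Sweers \cite{GS}.
\item Hedenmalm, Jakobsson and Shimorin \cite{HJS} proved that $\Delta\omega^{-1}\Delta$ has a positive Green function on the unit disc if the weight $\omega$ is logarithmically subharmonic and reproduces harmonic functions at the origin. This contains the case $n=m=2$. Their proof uses Bergman spaces of holomorphic functions.
\item The conformally covariant (GJMS) operators $\prod_{j=1}^m\big(-\Delta-\frac{n(n-2)}4+j(j-1)\big)$ inherit Boggio's formula, see Li, Lu and Wang \cite[Lemma 3.1]{LLW}. For $m\geq2$ none of them is a power of $-\Delta$.
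\end{itemize}
To the best of our knowledge the question has remained open in all other cases, including $\Delta^2$ on $\Hy^3$ and $(-\Delta)^3$ on $\Hy^2$.

Here we answer it affirmatively for all $m$, $n$ and all radii. In fact we treat every product
\begin{equation}\label{P}
P=(-\Delta+\alpha_1)\cdots(-\Delta+\alpha_m)
\end{equation}
whose factors are nonnegative operators on $\Hy^n$. This class contains the powers of $-\Delta$, the GJMS operators and the operator $\Delta^2-T\Delta$ of a plate under tension $T\geq0$. The proof applies as well to caps of the sphere $\Sp^n$ not larger than a hemisphere, if each factor dominates the conformal Laplacian. We also show that the flat picture does not carry over entirely: Boggio's theorem extends to the Euclidean half-space, but it is false on the hyperbolic one.

Having no closed formula for the Green function, we expand it in spherical harmonics. Positivity has been deduced from the monotonicity of Fourier coefficients in the frequency by Berchio and Falocchi \cite{BF}, for a partially hinged rectangular plate. We need \emph{complete} monotonicity, which exhibits the Green function as a mixture of heat kernels of $\Sp^{n-1}$. To obtain it we factor the radial operator into first order ones by Crum's transformation \cite{Cr}. The coefficients of the factors are logarithmic derivatives of ratios of Wronskians of Legendre functions, and we show that they are Bernstein functions of the squared order. For $m=1$ in flat space, this is the property of Bessel functions found by Hartman and Watson \cite{HW}. For general $m$ we pass to imaginary order. There the squared modulus of the Wronskian turns out to be a power series with positive coefficients, and the inequality we need is an instance of the correlation inequality of Fortuin, Kasteleyn and Ginibre \cite{FKG}.

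Section \ref{sec:main} contains the statements. In Section \ref{sec:green} we compute the expansion of the Green function, and in Section \ref{sec:cm} we prove that its coefficients are completely monotone. Positivity on balls is derived in Section \ref{sec:pos}, while Section \ref{sec:unb} deals with horoballs and half-spaces. Two lemmas on determinants are deferred to the Appendix.

\section{Notations and main results}\label{sec:main}

Let $n\geq2$, and let $M$ be $\Hy^n$ or $\Sp^n$, with curvature $\kappa=-1$ or $\kappa=1$. In polar coordinates $(r,\theta)$ about a point $o$ the metric is $dr^2+f(r)^2d\theta^2$, where $f(r)=\sinh r$ or $f(r)=\sin r$. We denote by $B_R$ the ball of radius $R$ about $o$. With $P$ as in \eqref{P} and $m\geq1$, we study
\begin{equation}\label{pb}
Pu=g\quad\text{in }B_R,\qquad u\in H^m_0(B_R),
\end{equation}
under one of the following assumptions:
\begin{align}
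&M=\Hy^n,&&0<R<\infty,&&\alpha_j\geq-\tfrac{(n-1)^2}{4}\quad\text{for all }j;\tag{H}\\
&M=\Sp^n,&&0<R\leq\tfrac\pi2,&&\alpha_j\geq\tfrac{n(n-2)}{4}\quad\text{for all }j.\tag{S}
\end{align}
In both cases each factor of $P$ is nonnegative on $M$. By the spectral theorem, the quadratic form of $P$ is nonnegative and can vanish only at an eigenfunction of $\Delta$ on $M$. Eigenfunctions are analytic, so none belongs to $H^m_0(B_R)$. By G\aa rding's inequality and compactness, the form is therefore coercive on $H^m_0(B_R)$. Thus \eqref{pb} has a symmetric Green function $G(p,q)$, smooth for $p\neq q$, and $u(p)=\int_{B_R}G(p,q)g(q)\,dq$.

Let $Z_\ell(\theta,\omega)$ be the kernel of the projection of $L^2(\Sp^{n-1})$ onto the spherical harmonics of degree $\ell$, and set $\nu_\ell:=\ell+\frac{n-2}2$. Our first result describes the Fourier coefficients of $G$.

\begin{theorem}\label{thm:cm}
Assume {\rm(H)} or {\rm(S)}. For $p=(r,\theta)$ and $q=(s,\omega)$, with $r,s\in(0,R)$ and $r\neq s$,
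\begin{equation}\label{expansion}
G(p,q)=\big(f(r)f(s)\big)^{-\frac{n-1}2}\sum_{\ell=0}^\infty\phi(r,s;\nu_\ell^2)\,Z_\ell(\theta,\omega),
\end{equation}
where $\phi$ is given by \eqref{phi} and the series converges in $L^2(\Sp^{n-1})$. Moreover, for all $r,s\in(0,R)$ there is a finite, nonzero, positive measure $\mu_{r,s}$ on $(0,\infty)$ such that
\begin{equation}\label{cm}
\phi(r,s;\lambda)=\int_{(0,\infty)}e^{-\lambda a}\,d\mu_{r,s}(a)\qquad\forall\lambda\geq0.
\end{equation}
\end{theorem}

From it we obtain the main theorem.

\begin{theorem}\label{thm:pos}
Assume {\rm(H)} or {\rm(S)}. Then
$$G(p,q)>0\qquad\forall p,q\in B_R,\ p\neq q.$$
In particular, for every $m$, problem \eqref{model} is positivity preserving on all geodesic balls of $\Hy^n$, $n\geq2$, and on all caps of $\Sp^2$ contained in a hemisphere.
\end{theorem}

By Jentzsch's theorem, it follows that the first Dirichlet eigenvalue of $P$ on $B_R$ is simple, with a positive and hence radial eigenfunction.

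We turn to unbounded domains of $\Hy^n$. For $R\in\R$, let $\Omega_R$ be the set of points whose signed distance from a fixed totally geodesic hypersurface is less than $R$. Thus $\Omega_0$ is a half-space.

\begin{theorem}\label{thm:unb}
Let $M=\Hy^n$.
\begin{enumerate}
\item[(i)] Let $\Omega$ be a horoball and let $\alpha_j>-\frac{(n-1)^2}4$ for all $j$. If $0\leq g\in L^2(\Omega)$, the solution $u\in H^m_0(\Omega)$ of $Pu=g$ is nonnegative.
\item[(ii)] For every $R\in\R$ there exists $0\leq g\in C_c^\infty(\Omega_R)$ such that the solution $u\in H^2_0(\Omega_R)$ of $\Delta^2u=g$ takes negative values.
\end{enumerate}
\end{theorem}

The convex domains of $\Hy^n$ bounded by a complete totally umbilical hypersurface are the balls, the horoballs and the $\Omega_R$ with $R\geq0$. Their principal curvatures are $\coth R$, $1$ and $\tanh R$. Among these domains, the clamped plate is therefore positivity preserving exactly when the principal curvatures are at least $1$.

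\begin{remark}
The bound on $\alpha_j$ in {\rm(H)} cannot be lowered. If exactly one $\alpha_j$ violates it, the quadratic form of $P$ is positive on small balls and takes negative values on large ones, so for some radius \eqref{pb} has no Green function. We make no claim of optimality for {\rm(S)}. In particular, we do not settle \eqref{model} on caps of $\Sp^n$ for $n\geq3$.
\end{remark}

\section{Green function computation}\label{sec:green}

We set $c_j:=\alpha_j-\kappa\frac{n(n-2)}4$ and
$$c_*:=-\tfrac14,\quad I:=(0,\infty)\quad\text{under (H)},\qquad c_*:=0,\quad I:=(0,\tfrac\pi2)\quad\text{under (S)}.$$
After reordering, our assumptions read $c_*\leq c_1\leq\dots\leq c_m$ and $(0,R)\subset I$. If $Y$ is a spherical harmonic of degree $\ell$ and $\nu=\nu_\ell$, then
\begin{equation}\label{radial}
(-\Delta+\alpha_j)\big(f^{-\frac{n-1}2}vY\big)=f^{-\frac{n-1}2}\big(-v''+(V_0+c_j)v\big)Y,\qquad V_0:=\frac{\nu^2-\frac14}{f^2}-\frac\kappa4,
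\end{equation}
for any function $v=v(r)$. Primes on functions of $r$ denote derivatives in $r$.

From now on $\nu$ is a complex parameter with $\re\nu\geq0$, and $\lambda:=\nu^2$. Let $h_c=h_c(r,\nu)$ be the solution of $h''=(V_0+c)h$ given near $r=0$ by the Frobenius series
$$h_c=r^{\nu+\frac12}\sum_{i\geq0}\epsilon_i(\nu,c)\,r^{2i},\qquad\epsilon_0=1.$$
It is entire in $c$ and holomorphic in $\nu$ for $\re\nu>-1$. In the recursion for the coefficients, $4i(i+\nu)\epsilon_i-c\,\epsilon_{i-1}$ is a combination of $\epsilon_0,\dots,\epsilon_{i-1}$ with coefficients independent of $c$. So $\epsilon_i$ is a polynomial in $c$ of degree exactly $i$.

Let $h[c_1,\dots,c_j]$ be the divided differences of $c\mapsto h_c$. Writing $\Wr$ for the Wronskian in $r$, we put
$$w_0:=1,\qquad w_k:=\Wr\big(h[c_1],h[c_1,c_2],\dots,h[c_1,\dots,c_k]\big).$$
The function $w_k$ is entire in $c_1,\dots,c_k$. For distinct parameters it equals $\Wr(h_{c_1},\dots,h_{c_k})$ divided by $\prod_{i<j\leq k}(c_j-c_i)$. The series of $h[c_1,\dots,c_j]$ starts with a nonzero multiple of $r^{\nu+2j-3/2}$, whence
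\begin{equation}\label{zero}
w_k=C_k(\nu)\,r^{k\nu+k^2/2}\big(1+O(r^2)\big),\qquad C_k(\nu)\neq0,
\end{equation}
where the last factor is a power series in $r^2$. We define
$$y_k:=\frac{w_k}{w_{k-1}},\qquad F_k:=\frac{y_k'}{y_k},\qquad S_k:=\frac{w_k'}{w_k}=F_1+\dots+F_k,\qquad V_k:=V_0-2S_k',$$
and we write $y_{k,c}$ for $y_{k+1}$ with $c_{k+1}$ replaced by $c$. Crum's theorem \cite{Cr} and Jacobi's identity for Wronskians state that, wherever $w_1,\dots,w_k$ do not vanish,
\begin{equation}\label{crum}
y_{k,c}''=(V_k+c)\,y_{k,c},\qquad\Wr(y_k,y_{k-1,c})=(c-c_k)\,y_k\,y_{k,c}.
\end{equation}
These identities extend to repeated parameters by continuity.

\begin{lemma}\label{lem:real}
If $\nu\geq0$ and $c_1,\dots,c_k\geq c_*$, then $w_k>0$ on $(0,\infty)$ under {\rm(H)}, and on $(0,\pi)$ under {\rm(S)}.
\end{lemma}

\begin{proof}
Let $c\geq c_*$, and let $e=\sqrt r$ under (H) and $e=\sqrt{\sin r}$ under (S). Then $e''/e\leq V_0+c$ and $\Wr(e,h_c)\to0$ as $r\to0$. Hence $h_c/e$ is nondecreasing as long as it is positive, and so $y_{0,c}=h_c>0$.

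Suppose that $y_{i,c}>0$ for all $i<k$ and $c\geq c_*$. By \eqref{crum}, $\Wr(y_k,y_{k-1,c})$ has derivative $(c-c_k)y_ky_{k-1,c}$, and by \eqref{zero} it vanishes at $r=0$. Therefore
$$y_k(r)\,y_{k,c}(r)=\int_0^ry_k\,y_{k-1,c}\,dt>0,$$
first for $c\neq c_k$ and then for $c=c_k$ by continuity. By induction all the $y_k$ are positive, and $w_k=y_1\cdots y_k$.
\end{proof}

For $\lambda\geq0$ and $0<r<t\leq R$ we may thus define, with $t_0=r$ and $t_m=t$,
\begin{equation}\label{K}
K(r,t;\lambda):=\int_{r<t_1<\dots<t_{m-1}<t}\exp\Big(-\sum_{k=1}^m\int_{t_{k-1}}^{t_k}F_k\Big)\,dt_1\cdots dt_{m-1}.
\end{equation}
There is no outer integral if $m=1$. Finally we set
\begin{equation}\label{phi}
\phi(r,s;\lambda):=\int_{\max\{r,s\}}^RK(r,t;\lambda)\,K(s,t;\lambda)\,dt,
\end{equation}
which is positive and continuous in $(r,s)\in(0,R)^2$. This is the radial form of Hadamard's variational formula, a basic tool also in \cite{He,HJS}.

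\begin{proposition}\label{prop:exp}
The expansion \eqref{expansion} holds with $\phi$ given by \eqref{phi}.
\end{proposition}

\begin{proof}
Let $\nu=\nu_\ell$, and put
$$L_k:=-\frac{d^2}{dr^2}+V_k,\qquad Q_k:=F_k-\frac d{dr},\qquad Q_k^*:=F_k+\frac d{dr}.$$
By \eqref{crum},
\begin{equation}\label{riccati}
F_k'+F_k^2=V_{k-1}+c_k.
\end{equation}
Hence $Q_k^*Q_k=L_{k-1}+c_k$ and $Q_kQ_k^*=L_k+c_k$, and so $L_kQ_k=Q_kL_{k-1}$. With $Q:=Q_m\cdots Q_1$ we obtain by induction
$$Q^*Q=(L_0+c_1)\cdots(L_0+c_m).$$
By the classical factorization of a Wronskian operator, $Qv$ equals $(-1)^m/w_m$ times the Wronskian of $h[c_1],\dots,h[c_1,\dots,c_m],v$. So these $m$ divided differences span the kernel of $Q$.

Given $\gamma\in C_c^\infty(0,R)$, set
$$\psi(t):=\int_0^tK(s,t)\gamma(s)\,ds,\qquad v(r):=\int_r^RK(r,t)\psi(t)\,dt=\int_0^R\phi(r,s)\gamma(s)\,ds.$$
The kernel $\exp(-\int_r^tF_k)$, $t>r$, inverts $Q_k$ with zero datum at $R$, and its transpose inverts $Q_k^*$. Therefore $Q^*\psi=\gamma$ and $Qv=\psi$, and $v$ vanishes at $R$ with its first $m-1$ derivatives. Near $r=0$ we have $\psi=0$, so there $v$ is a combination of the divided differences of $h_c$. Consequently $f^{-(n-1)/2}v$ is $r^\ell$ times a power series in $r^2$, and $u:=f^{-(n-1)/2}vY$ is smooth at $o$.

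By \eqref{radial}, $u$ solves \eqref{pb} with $g=f^{-(n-1)/2}\gamma Y$. Since $\gamma$ and $Y$ are arbitrary, this identifies the coefficients of the smooth function $\omega\mapsto G(p,(s,\omega))$ for every $s\neq r$.
\end{proof}

\section{Proof of Theorem \ref{thm:cm}}\label{sec:cm}

In view of Proposition \ref{prop:exp}, only \eqref{cm} is left. We reduce it to the following statement about imaginary $\nu$, whose proof is postponed to Sections \ref{sec:id} and \ref{sec:fkg}.

\begin{proposition}\label{prop:key}
Let $m\geq1$, $c_*<c_1<\dots<c_m$ and $\nu=i\tau$ with $\tau\geq0$. Then $w_m\neq0$ on $I$, and $\sigma_m(r,\tau):=\im S_m(r,i\tau)$ satisfies
\begin{equation}\label{key}
\sigma_m(r_1,\tau)\geq\sigma_m(r_2,\tau)\geq0\qquad\forall r_1<r_2\text{ in }I.
\end{equation}
\end{proposition}

\subsection{Proof of the complete monotonicity \eqref{cm}}
We use some standard facts from \cite[Chapters 1, 3 and 6]{SSV}. A \emph{Pick function} is a holomorphic function on the upper half-plane with nonnegative imaginary part. If it extends holomorphically across $(0,\infty)$ with real values and has a finite limit at $0^+$, then it differs from this limit by a Bernstein function. Bernstein functions form a convex cone, closed under pointwise limits, and $e^{-b}$ is completely monotone for each Bernstein function $b$. Completely monotone functions are closed under products and under integration with respect to a positive measure.

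\begin{lemma}\label{lem:bern}
For $r\in I$ and $1\leq k\leq m$, the map $\lambda\mapsto F_k(r,\sqrt\lambda)-F_k(r,0)$ is a Bernstein function.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:real}, $F_k(r,\nu)$ is continuous in the $c_j\geq c_*$ when $\nu\geq0$. So we may assume $c_*<c_1<\dots<c_m$. We prove by induction on $k$ that, for all $r\in I$,
\begin{equation}\label{ind}
w_k\neq0\quad\text{if }\re\nu\geq0,\qquad\im F_k>0\ \text{ and }\ \im V_k>0\quad\text{if }\im\lambda>0.
\end{equation}
The lemma then follows from the facts just recalled. To start the induction, note that $w_0=1$ and $\im V_0=\im\lambda/f^2$.

Let $k\geq1$ and $\im\lambda>0$, so that $\re\nu>0$. By \eqref{zero}, $y_k'\overline{y_k}\to0$ as $r\to0$. Thus \eqref{crum} and the inductive hypothesis give
$$\im\big(y_k'\overline{y_k}\big)(r)=\int_0^r\im V_{k-1}\,|y_k|^2\,dt>0.$$
Hence $w_k\neq0$ and $\im F_k>0$. Moreover $w_k\neq0$ for real $\nu$ by Lemma \ref{lem:real}, for $\nu=i\tau$ by Proposition \ref{prop:key}, and for $\im\nu<0$ by conjugation.

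As functions of $\lambda$, therefore, $F_1,\dots,F_k$ and $S_k$ are Pick functions which are real on $(0,\infty)$ and continuous on the closed upper half-plane. The Nevanlinna representation and the Stieltjes inversion formula yield
\begin{equation}\label{nev}
\im S_k(r,\sqrt\lambda)=\im\lambda\,\Big(\sum_{j=1}^k\delta_j(r)+\frac1\pi\int_0^\infty\frac{\sigma_k(r,\sqrt t)}{|t+\lambda|^2}\,dt\Big),
\end{equation}
where $\delta_j(r):=\lim_{\lambda\to+\infty}F_j(r,\sqrt\lambda)/\lambda\in[0,\infty)$. Integrating \eqref{riccati} over $[r_1,r_2]\subset I$, with $S_0:=0$, we find
$$\int_{r_1}^{r_2}F_j^2\,dr=\int_{r_1}^{r_2}(V_0+c_j)\,dr-\big[F_j+2S_{j-1}\big]_{r_1}^{r_2}=O(\lambda)\qquad\text{as }\lambda\to+\infty.$$
Dividing by $\lambda^2$ and using Fatou's lemma, we see that $\delta_j=0$ almost everywhere.

Now \eqref{key} and \eqref{nev} show that $r\mapsto\im S_k(r,\sqrt\lambda)$ is nonincreasing on a set of full measure, and hence on $I$ by continuity. Thus $\im V_k=\im V_0-2\im S_k'>0$, and \eqref{ind} is proved.
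\end{proof}

By Lemma \ref{lem:bern}, the integrand in \eqref{K} is completely monotone in $\lambda$. The same is then true of $K$ and $\phi$. Since $0<\phi(r,s;0)<\infty$, Bernstein's theorem gives \eqref{cm} with a finite nonzero measure on $[0,\infty)$.

It remains to exclude an atom at $a=0$, that is, to show that $\phi\to0$ as $\lambda\to+\infty$. By \eqref{riccati}, the function $\eta:=fF_1-f'/2$ satisfies
$$f\eta'=\lambda+c_1f^2-\eta^2,\qquad\eta(0^+)=\sqrt\lambda.$$
Fix $C>|c_1|\sup_{(0,R)}f^2$ and let $\lambda>C$. At a point where $\eta=\sqrt{\lambda-C}$ we would have $\eta'>0$, so $\eta$ stays above this value on $(0,R)$. Hence $F_1\to+\infty$ as $\lambda\to+\infty$. All the $F_k$ are nondecreasing in $\lambda$, so $\phi\to0$ by dominated convergence. This proves \eqref{cm}.

\begin{remark}
The Riccati equation alone transfers the Pick property from $V_{k-1}$ to $F_k$. The difficulty is to pass from $F_1,\dots,F_k$ to $V_k=V_0-2S_k'$, because this involves a derivative in $r$. Inequality \eqref{key} is exactly what this step needs. Apart from Lemma \ref{lem:real}, the particular form of $f$ and the lower bound $c_*$ are used only through Lemma \ref{lem:tp} of the Appendix.
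\end{remark}

\subsection{Two identities for Wronskians of imaginary order}\label{sec:id}
In the rest of this section $c_*<c_1<\dots<c_m$ and $\nu=i\tau$. We write
$$h_j:=h_{c_j},\qquad\rho_j:=|h_j|^2,\qquad W:=\Wr(h_1,\dots,h_m),\qquad\Theta:=\prod_{i<j}(c_j-c_i)>0.$$
The potential $V_0$ is now real, so $\im(h_j'\overline{h_j})$ is constant. Evaluating it at $r=0$ gives
\begin{equation}\label{current}
h_j'\overline{h_j}=\tfrac12\rho_j'+i\tau.
\end{equation}
Set
$$A:=\frac{|W|^2}\Theta,\qquad B:=\frac{\im(W'\overline W)}\Theta,$$
so that $\sigma_m=B/A$ wherever $A\neq0$. A superscript $[j]$ means that $c_j$ is removed from the list of parameters. For the empty list, $W=A=1$.

\begin{lemma}\label{lem:id}
There holds
\begin{equation}\label{AB}
A'=\sum_{j=1}^m(-1)^{m-j}\rho_j'\,A^{[j]},\qquad B=\tau\sum_{j=1}^m(-1)^{j-1}A^{[j]}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $r$, and put $\gamma_j:=(-1)^{m-j}W^{[j]}(r)$ and $u:=\sum_j\gamma_jh_j$. Expanding determinants along their last row, we get
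\begin{equation}\label{jet}
u(r)=\dots=u^{(m-2)}(r)=0,\qquad u^{(m-1)}(r)=W(r),\qquad u^{(m)}(r)=W'(r).
\end{equation}
Let $\mathcal P(z):=\prod_j(z-c_j)$ and write
$$\frac{\mathcal P(z)-\mathcal P(\zeta)}{z-\zeta}=\sum_{a+b\leq m-1}\pi_{ab}\,z^a\zeta^b,\qquad\text{where }\pi_{ab}=1\text{ if }a+b=m-1.$$
At $(z,\zeta)=(c_i,c_j)$ this polynomial equals $0$ for $i\neq j$ and $\mathcal P'(c_j)$ for $i=j$. The operator $\mathcal T:=\frac{d^2}{dr^2}-V_0$ satisfies $\mathcal Th_j=c_jh_j$, and therefore
\begin{equation}\label{bil}
\sum_{a+b\leq m-1}\pi_{ab}\,(\mathcal T^au)'\,\overline{\mathcal T^bu}=\sum_{j=1}^m\mathcal P'(c_j)|\gamma_j|^2\,h_j'\overline{h_j}.
\end{equation}

We evaluate \eqref{bil} at $r$. By \eqref{jet}, a term on the left vanishes unless $2a+1\geq m-1$ and $2b\geq m-1$. Only one pair $(a,b)$ is left, namely $a=b=\frac{m-1}2$ for odd $m$, and $a=\frac m2-1$, $b=\frac m2$ for even $m$. Since $\mathcal T^a$ differs from $d^{2a}/dr^{2a}$ by an operator of order at most $2a-2$, the left side equals $W'\overline W$ for odd $m$ and $W\overline{W'}$ for even $m$. On the right, $\mathcal P'(c_j)|\gamma_j|^2=(-1)^{m-j}\Theta A^{[j]}$. In view of \eqref{current}, the real and imaginary parts of \eqref{bil} are the two identities \eqref{AB}.
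\end{proof}

Let $x:=2\tanh(r/2)$ under (H) and $x:=\sin r$ under (S). In both cases $x$ is an increasing function of $r\in I$. By Lemma \ref{lem:tp} in the Appendix,
$$\rho_j=\sum_{k\geq0}b_k(c_j)\,x^{2k+1},\qquad b_0\equiv1,$$
with absolute convergence on $I$. The same lemma shows that the minors
$$D(\kk):=\det\big[b_{k_i}(c_j)\big]_{i,j=1}^m$$
are positive for every $\kk$ in $\mathcal K:=\{(k_1,\dots,k_m)\in\mathbb Z^m:0\leq k_1<\dots<k_m\}$. For $\kk\in\mathcal K$ we define
$$N(\kk):=\sum_{i}(2k_i+1),\qquad\Pi(\kk):=\prod_{i<j}\frac{k_j-k_i}{k_i+k_j+1},\qquad\chi(\kk):=\mathbf 1_{\{k_1=0\}}\prod_{j=2}^m\Big(1+\frac1{k_j}\Big).$$

\begin{lemma}\label{lem:series}
For $r\in I$ there holds
\begin{equation}\label{series}
A=\sum_{\kk\in\mathcal K}D(\kk)\Pi(\kk)\,x^{N(\kk)},\qquad B=\frac\tau x\sum_{\kk\in\mathcal K}\chi(\kk)D(\kk)\Pi(\kk)\,x^{N(\kk)}.
\end{equation}
\end{lemma}

\begin{proof}
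We argue by induction on $m$, the formula for $A$ being trivial for $m=0$. Insert the series of the $A^{[j]}$ and of the $\rho_j$ in the first identity of \eqref{AB}. The sum over $j$ is the expansion of a determinant along its last row. We reorder the rows, write $n_i:=2k_i+1$, and let $\kk^{[i]}$ be $\kk$ without $k_i$. This gives
\begin{align*}
\frac{dA}{dx}&=\sum_{\kk\in\mathcal K}D(\kk)\,x^{N(\kk)-1}\sum_{i=1}^m(-1)^{m-i}n_i\,\Pi(\kk^{[i]})\\
&=\sum_{\kk\in\mathcal K}D(\kk)\Pi(\kk)\,x^{N(\kk)-1}\sum_{i=1}^mn_i\prod_{j\neq i}\frac{n_i+n_j}{n_i-n_j}.
\end{align*}
The last inner sum is half the sum of the residues of $\prod_j\frac{z+n_j}{z-n_j}$. Expanding this function at infinity shows that it equals $\sum_in_i=N(\kk)$. Since $A(0^+)=0$ by \eqref{zero}, the formula for $A$ follows.

Because $b_0\equiv1$, the second identity of \eqref{AB} is the expansion along the first row of determinants whose first row is $(b_0(c_j))_j$. Hence
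$$B=\tau\sum_{1\leq k_2<\dots<k_m}D(0,k_2,\dots,k_m)\,\Pi(k_2,\dots,k_m)\,x^{N(k_2,\dots,k_m)}.$$
For $\kk=(0,k_2,\dots,k_m)$ we have $\Pi(k_2,\dots,k_m)=\chi(\kk)\Pi(\kk)$ and $N(k_2,\dots,k_m)=N(\kk)-1$. This proves the formula for $B$.
\end{proof}

For even $m$, the formula for $A$ is a consequence of known Pfaffian identities, see Okada \cite{Ok} and de Bruijn \cite{dB}. The direct argument above gives $B$ at the same time.

\subsection{Proof of inequality \eqref{key}}\label{sec:fkg}
All the terms in the series of $A$ are positive, so $w_m\neq0$ on $I$. Let $\langle\cdot\rangle_x$ be the average on $\mathcal K$ with respect to the weight $D\,\Pi\,x^N$. By \eqref{series},
\begin{equation}\label{average}
\sigma_m(r,\tau)=\frac\tau x\,\langle\chi\rangle_x\geq0.
\end{equation}
It suffices to show that $\langle\chi\rangle_x$ is nonincreasing in $x$.

We recall the FKG inequality \cite{FKG}. Let $\mathfrak w$ be a positive weight on a finite distributive lattice such that
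\begin{equation}\label{lattice}
\mathfrak w(\kk\vee\kk')\,\mathfrak w(\kk\wedge\kk')\geq\mathfrak w(\kk)\,\mathfrak w(\kk')\qquad\forall\kk,\kk'.
\end{equation}
Then the $\mathfrak w$-average of the product of a nonincreasing and a nondecreasing function is at most the product of their averages.

With the componentwise order, $\{\kk\in\mathcal K:k_m\leq L\}$ is a finite distributive lattice. By Lemma \ref{lem:lattice} in the Appendix, $D\,\Pi\,x^N$ satisfies \eqref{lattice}. The function $\chi$ is nonincreasing, while $(x_2/x_1)^N$ is increasing if $x_1<x_2$. We apply the FKG inequality and let $L\to\infty$, obtaining
$$\langle\chi\rangle_{x_2}=\frac{\big\langle\chi\,(x_2/x_1)^N\big\rangle_{x_1}}{\big\langle(x_2/x_1)^N\big\rangle_{x_1}}\leq\langle\chi\rangle_{x_1}.$$
Together with \eqref{average}, this gives \eqref{key}. Proposition \ref{prop:key} and Theorem \ref{thm:cm} are proved.

\section{Proof of Theorem \ref{thm:pos}}\label{sec:pos}

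We first consider points away from the centre.

\begin{proposition}\label{prop:off}
$G(p,q)>0$ if $p\neq q$ and $p,q\neq o$.
\end{proposition}

\begin{proof}
Let $\mathcal H_a(\theta,\omega)=\sum_\ell e^{-a\ell(\ell+n-2)}Z_\ell(\theta,\omega)$ be the heat kernel of $\Sp^{n-1}$. It is positive and has unit mass. Let $p=(r,\theta)$ and $q=(s,\omega)$ with $r\neq s$. Since $\nu_\ell^2=\ell(\ell+n-2)+\nu_0^2$, Theorem \ref{thm:cm} shows that the two sides of
$$\big(f(r)f(s)\big)^{\frac{n-1}2}G(p,q)=\int_{(0,\infty)}e^{-a\nu_0^2}\,\mathcal H_a(\theta,\omega)\,d\mu_{r,s}(a)$$
are integrable functions of $\omega$ with the same Fourier coefficients. So they agree for almost every $\omega$. Put $\varepsilon(a):=e^{-a\nu_0^2}\min\mathcal H_a$, which is positive, bounded and continuous on $(0,\infty)$. By the continuity of $G$,
\begin{equation}\label{lower}
\big(f(r)f(s)\big)^{\frac{n-1}2}G(p,q)\geq\int_{(0,\infty)}\varepsilon\,d\mu_{r,s}>0\qquad\forall\theta,\omega\in\Sp^{n-1}.
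\end{equation}
For each $\lambda\geq0$ the function $\phi(r,s;\lambda)$ is continuous in $s$. By the continuity theorem for Laplace transforms, $\mu_{r,s}\to\mu_{r,r}$ weakly as $s\to r$. Hence \eqref{lower} holds also for $r=s$ and $\theta\neq\omega$.
\end{proof}

\begin{proposition}\label{prop:centre}
$G(o,q)>0$ if $q\neq o$.
\end{proposition}

\begin{proof}
Let $q=(s,\omega)$ and $\nu=\nu_0$. Averaging \eqref{expansion} in $\theta$, we get
$$G(o,q)=\frac{f(s)^{-\frac{n-1}2}}{|\Sp^{n-1}|}\,\lim_{r\to0}\frac{\phi(r,s;\nu_0^2)}{f(r)^{\frac{n-1}2}}.$$
We have $y_1(r)\sim f(r)^{(n-1)/2}$ as $r\to0$. In \eqref{K} the factor with $k=1$ is $y_1(r)/y_1(t_1)$, and elsewhere $r$ enters only through the domain of integration. Thus $K(r,t)/y_1(r)$ is nonincreasing in $r$. The same holds for the positive function $\phi(r,s)/y_1(r)$ on $(0,s)$, so the limit is positive.
\end{proof}

Since $G$ is symmetric, Propositions \ref{prop:off} and \ref{prop:centre} together give Theorem \ref{thm:pos}.

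\section{Proof of Theorem \ref{thm:unb}}\label{sec:unb}

\subsection{Proof of (i)}
The form of $P$ is coercive on $H^m(\Hy^n)$, and $\Omega$ is the union of an increasing sequence of balls. The solutions on these balls, extended by zero, are the projections of $u$ for this form onto increasing subspaces whose union is dense in $H^m_0(\Omega)$. They converge to $u$, and they are nonnegative by Theorem \ref{thm:pos}.

\subsection{Proof of (ii)}
We write $\Hy^n=\R\times\Hy^{n-1}$, where $\Hy^1=\R$, with metric $dr^2+\cosh^2r\,dy^2$. Then $\Omega_R=\{r<R\}$. Let $|y|$ be the distance from a fixed point of $\Hy^{n-1}$.

Let $\Phi_\xi$ be the radial function on $\Hy^{n-1}$ with $-\Delta_y\Phi_\xi=(\xi^2+\nu_0^2)\Phi_\xi$ and value $1$ at the centre. The spherical transform is $\widehat U(\xi)=\int U\Phi_\xi\,dy$. We use its Plancherel theorem and the integral formula
\begin{equation}\label{mehler}
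\Phi_\xi(y)=\int\cos(\xi t)\,d\mathfrak m_y(t),
\end{equation}
where $\mathfrak m_y$ is a positive even measure whose support lies in $[-|y|,|y|]$ and contains its endpoints, see \cite[Chapter IV]{Hel}.

Set $d:=\frac{n-1}2$. After the substitution $u=(\cosh r)^{-d}v$ and the spherical transform in $y$, the operator $-\Delta$ becomes
$$\mathcal L_\lambda:=-\frac{d^2}{dr^2}+d^2+\frac{\lambda+\frac14}{\cosh^2r},\qquad\lambda=\xi^2.$$
Take $0\leq\gamma\in C_c^\infty(R-1,R)$ whose support is an interval, and a radial $0\leq\psi\in C_c^\infty(\Hy^{n-1})$ with support $\{|y|\leq1\}$. Let $g:=(\cosh r)^{-d}\gamma(r)\psi(y)$, and assume by contradiction that the solution $u=(\cosh r)^{-d}v$ is nonnegative. Then $U(y):=\int v(r,y)\gamma(r)\,dr$ is a nonnegative radial function in $L^2(\Hy^{n-1})$, and
\begin{equation}\label{Uhat}
\widehat U(\xi)=\Lambda(\xi^2)\,\widehat\psi(\xi).
\end{equation}
Here $\Lambda(\lambda):=\int v_\lambda\gamma\,dr$, and $v_\lambda\in H^2_0(-\infty,R)$ is the weak solution of $\mathcal L_\lambda^2v_\lambda=\gamma$.

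\begin{lemma}\label{lem:Lambda}
The function $\Lambda$ is holomorphic in a neighbourhood of $\R$ and bounded on $\R$.
\end{lemma}

\begin{proof}
For real $\lambda$, the form $\int(\mathcal L_\lambda w)^2$ on $H^2_0(-\infty,R)$ is a compact perturbation of the coercive form $\int(-w''+d^2w)^2$. It vanishes only at $w=0$, because $w(R)=w'(R)=0$. Hence it is coercive for \emph{every} real $\lambda$. As it depends polynomially on $\lambda$, the function $\Lambda$ is holomorphic near $\R$. Moreover
$$\Lambda(\lambda)=\sup_{w\neq0}\frac{(\int\gamma w)^2}{\|\mathcal L_\lambda w\|_{L^2}^2}\qquad\forall\lambda\in\R.$$
For $\lambda\geq0$ this is at most $d^{-4}\|\gamma\|_{L^2}^2$. For $\lambda$ large and negative, we have $-\mathcal L_\lambda w=w''+\mathfrak qw$ with $\mathfrak q\geq1$ and $|\mathfrak q'|\leq2(1+d^2)\mathfrak q$ on $[R-1,R]$. Gronwall's lemma for $w'^2+\mathfrak qw^2$, which vanishes at $R$, gives $|w|\leq C\|\mathcal L_\lambda w\|_{L^2}$ on $[R-1,R]$ with $C$ independent of $\lambda$. So $\Lambda$ is bounded.
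\end{proof}

By \eqref{Uhat} and Lemma \ref{lem:Lambda}, convolution by $U$ is bounded on $L^2(\Hy^{n-1})$. Since $U\geq0$, its norm is at least that of convolution by $U\mathbf 1_{\{|y|<L\}}$, which in turn is at least $\int_{|y|<L}U\Phi_0\,dy$. Hence $\int U\Phi_0\,dy<\infty$. By \eqref{mehler}, $\widehat U$ is then the Fourier transform of the finite, positive, even measure $\mathfrak m:=\int U(y)\,\mathfrak m_y\,dy$.

The right side of \eqref{Uhat} is holomorphic near the whole imaginary axis. The L\'evy--Raikov theorem \cite[Section 7.1]{Lu} states that, in this situation, $\mathfrak m$ has all exponential moments and these are given by the analytic continuation. Thus
$$\int\cosh(\eta t)\,d\mathfrak m(t)=\Lambda(-\eta^2)\,\widehat\psi(i\eta)\leq Ce^{|\eta|}\qquad\forall\eta\in\R.$$
It follows that $\mathfrak m$ is supported in $[-1,1]$, and so $U=0$ for $|y|>1$. As $u\geq0$, this forces $u=0$ on the open set $\{\gamma(r)>0,\ |y|>1\}$. But $u$ is analytic in the connected set $\Omega_R\setminus\operatorname{supp}g$, so it vanishes there. Then $u\in C_c^\infty(\Omega_R)$ and $\int g=\int\Delta^2u=0$, a contradiction.

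\section{Appendix}

\subsection{Appendix A}
A matrix is \emph{totally nonnegative} if all its minors are nonnegative. By the Cauchy--Binet formula, products of such matrices are totally nonnegative. Examples are the nonnegative bidiagonal matrices and the lower triangular matrix $\Sigma$ of ones, see \cite{Ka}. Rows and columns are indexed by $0,1,2,\dots$, and $\mathbf e_0$ is the first coordinate vector.

\begin{lemma}\label{lem:tp}
Let $\tau\geq0$, and let $x=2\tanh(r/2)$ under {\rm(H)} and $x=\sin r$ under {\rm(S)}. For real $c$,
$$|h_c(r,i\tau)|^2=\sum_{k\geq0}b_k(c)\,x^{2k+1},\qquad b_0\equiv1,$$
with absolute convergence for $r\in I$. If $c_*<c_1<\dots<c_m$ and $0\leq k_1<\dots<k_m$, then $\det[b_{k_i}(c_j)]>0$.
\end{lemma}

\begin{proof}
Put $\partial:=f\frac d{dr}$. The function $u:=h_c/\sqrt f$ satisfies $\partial^2u=(cf^2-\tau^2)u$. Hence $\varrho:=|u|^2$ satisfies
\begin{equation}\label{third}
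\partial^3\varrho+4\tau^2\partial\varrho=4cf\,\partial(f\varrho),\qquad\varrho(0)=1.
\end{equation}
Let $z:=\tanh(r/2)$ under (H) and $z:=\sin r$ under (S). In the variable $z$, the only finite singular points of the equation for $u$ are $0$ and $\pm1$. So $\varrho$ and $|h_c|^2/z=f\varrho/z$ are power series in $z^2$ converging for $|z|<1$. This proves the first claim.

We show that in both cases the vector $\mathbf b=(b_k(c))_{k\geq0}$ satisfies
\begin{equation}\label{krylov}
\mathbf b=\mathsf N\mathbf d,\qquad\mathbf d=\mathbf e_0+(c-c_*)\,\mathsf M\mathbf d.
\end{equation}
Here $\mathsf N$ and $\mathsf M$ are totally nonnegative and independent of $c$, the matrix $\mathsf N$ is lower triangular with positive diagonal, and $\mathsf M$ is strictly lower triangular with positive subdiagonal. We set
$$a_k:=(k+1)\big((k+1)^2+\tau^2\big),\qquad k\geq-1.$$

\medskip
\noindent\textbf{Proof of \eqref{krylov} under (H).}
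Here $\partial=z\frac d{dz}$ and $f=2z/(1-z^2)$. Write $f\varrho=2\sum_k\beta_kz^{2k+1}$, so that $b_k=4^{-k}\beta_k$, $\beta_0=1$ and $\varrho=\sum_k(\beta_k-\beta_{k-1})z^{2k}$, with $\beta_{-1}:=0$. Multiplying \eqref{third} by $1-z^2$ and comparing coefficients, we get
\begin{equation}\label{three}
a_k(\beta_{k+1}-\beta_k)-a_{k-1}(\beta_k-\beta_{k-1})=2c\,(2k+1)\beta_k\qquad\forall k\geq0.
\end{equation}
Let $\beta_k^*$ be the solution for $c=-\frac14$. We claim that it is positive. As long as it is, the numbers $q_k:=\beta_{k+1}^*/\beta_k^*$ and $J_k:=a_k(1-q_k)$ satisfy
$$J_0=\tfrac12,\qquad J_k=k+\tfrac12+\frac{J_{k-1}}{q_{k-1}}.$$
Since $a_k\geq(k+1)^3$, the bound $J_k\leq\frac{(k+1)^3}{k+2}$ implies $q_k\geq\frac{k+1}{k+2}>0$. This bound holds for $k=0$. If it holds for $k-1$, then
$$J_k\leq k+\tfrac12+k^2\leq k^2+k+1-\frac1{k+2}=\frac{(k+1)^3}{k+2},$$
and the claim follows by induction.

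Now let $\psi_k:=\beta_k/\beta_k^*$. We multiply \eqref{three} by $\beta_k^*$, subtract the equation for $\beta^*$ multiplied by $\beta_k$, and sum over $k$. The result is
$$a_k\beta_k^*\beta_{k+1}^*\,(\psi_{k+1}-\psi_k)=2\big(c+\tfrac14\big)\sum_{j=0}^k(2j+1)(\beta_j^*)^2\,\psi_j.$$
Define $\mathbf d$ by $(\psi_k)_k=\Sigma\mathbf d$. Then \eqref{krylov} holds with
$$\mathsf N=\operatorname{diag}(4^{-k}\beta_k^*)\,\Sigma,\qquad\mathsf M=\mathsf E\,\Sigma\,\operatorname{diag}\big((2j+1)(\beta_j^*)^2\big)\,\Sigma,$$
where the only nonzero entries of $\mathsf E$ are $\mathsf E_{k+1,k}=2/(a_k\beta_k^*\beta_{k+1}^*)$.

\medskip
\noindent\textbf{Proof of \eqref{krylov} under (S).}
Here $x=f$ and $\varrho=\sum_kb_kx^{2k}$. We compute
$$\partial x^{j}=jx^{j}\cos r,\qquad\partial^3x^{2k}=\big(8k^3x^{2k}-4k(k+1)(2k+1)x^{2k+2}\big)\cos r.$$
Thus \eqref{third} gives
$$b_{k+1}=\frac{2k+1}{2a_k}\,\big(c+k(k+1)\big)\,b_k.$$
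In other words $\mathbf b=\mathbf e_0+c\,\mathsf E\mathbf b+\widetilde{\mathsf E}\mathbf b$. The only nonzero entries of these matrices are $\mathsf E_{k+1,k}=\frac{2k+1}{2a_k}$ and $\widetilde{\mathsf E}_{k+1,k}=k(k+1)\mathsf E_{k+1,k}$, and in particular $\widetilde{\mathsf E}\mathbf e_0=0$. Every finite section of $(1-\widetilde{\mathsf E})^{-1}$ is a product of nonnegative bidiagonal matrices. Hence \eqref{krylov} holds with $\mathsf N=1$ and $\mathsf M=(1-\widetilde{\mathsf E})^{-1}\mathsf E$.

\medskip
\noindent\textbf{Conclusion.}
We use the production matrix argument, see \cite{PSZ}. Let $\mathsf T$ be the matrix with columns $\mathsf M^i\mathbf e_0$, $i\geq0$. It is lower triangular with positive diagonal. Let $\mathsf T_L$ consist of its first $L$ columns, so that
$$\mathsf T_1=\mathbf e_0,\qquad\mathsf T_{L+1}=[\,\mathbf e_0\,|\,\mathsf M\,]\,(1\oplus\mathsf T_L).$$
Each minor of $[\,\mathbf e_0\,|\,\mathsf M\,]$ is $0$, $1$ or a minor of $\mathsf M$. By induction on $L$, the matrix $\mathsf T$ is totally nonnegative, and so is $\mathsf{NT}$.

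By \eqref{krylov}, $b_k(c)=\sum_{i\leq k}(\mathsf{NT})_{ki}(c-c_*)^i$. The Cauchy--Binet formula writes $\det[b_{k_i}(c_j)]$ as a sum of products of minors of $\mathsf{NT}$ with generalized Vandermonde determinants in $0<c_1-c_*<\dots<c_m-c_*$. The latter are positive, so all the terms are nonnegative. The term containing the principal minor $\prod_i(\mathsf{NT})_{k_ik_i}$ is positive.
\end{proof}

\subsection{Appendix B}
Here we check the hypothesis of the FKG inequality, with the notations of Section \ref{sec:id}.

\begin{lemma}\label{lem:lattice}
For every $x>0$, the weight $\mathfrak w=D\,\Pi\,x^N$ satisfies \eqref{lattice} on $\mathcal K$.
\end{lemma}

\begin{proof}
Join $\kk\wedge\kk'$ to $\kk$ and to $\kk'$ by chains in $\mathcal K$ which raise one entry by $1$ at each step. The joins of the elements of these two chains form a grid of unit squares. Since $\mathfrak w>0$, inequality \eqref{lattice} is the product of the corresponding inequalities for these squares.

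So we may consider four elements of $\mathcal K$ which share a set $X$ of $m-2$ entries and whose other entries are $(a,b)$, $(a+1,b)$, $(a,b+1)$ and $(a+1,b+1)$, with $a+1<b$. We treat the three factors of $\mathfrak w$ separately. For $x^N$ there is equality.

For $\Pi$, all the factors cancel except the one containing both variable entries. What remains is the inequality
$$\frac{(b-a)^2}{(a+b+1)(a+b+3)}\geq\frac{(b-a)^2-1}{(a+b+2)^2},$$
which is true because $(a+b+1)(a+b+3)<(a+b+2)^2$.

For $D$ we use the three-term Pl\"ucker relation, in which the rows of each minor are listed in increasing order:
\begin{align*}
D(X,a,b)\,D(X,a+1,b+1)={}&D(X,a+1,b)\,D(X,a,b+1)\\
&+D(X,a,a+1)\,D(X,b,b+1).
\end{align*}
The last product is positive by Lemma \ref{lem:tp}.
\end{proof}

\end{document}
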